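\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fpbar}{\overline{\mathbb F}_p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Xo}{\overline X}
\newcommand{\Oo}{\overline O}
\newcommand{\Osh}{\mathcal O}
\newcommand{\Lb}{\mathcal L}
\newcommand{\Hh}{\mathsf H}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Gr}{Gr}

\title[Coherent cohomology of Deligne--Lusztig varieties]{Frobenius and the coherent cohomology of Deligne--Lusztig varieties}
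\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Xo(w)$ be a smooth compactified Deligne--Lusztig variety for an arbitrary connected reductive group over $\Fq$. We prove that the $q^m$-th power map kills the higher cohomology of its structure sheaf, for an explicit $m$ which is computed in the Weyl group and does not depend on $q$. For $\GL_n$, $n\geq3$, one can take $m=n-3$. Wang stated that for $\GL_n$ this cohomology vanishes; we show that the statement fails for every $n\geq4$ and every $q$. For $q\geq h-1$, where $h$ is the Coxeter number, we determine the top nonvanishing degree for all groups and all $w$, and hence the exact range of the vanishing statement. The bound $h-1$ is optimal. We also prove the annihilation theorem for the ideal sheaf of the boundary, and show that there the exponent is attained, for every $m$ and every $q$.
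\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over $\Fpbar$ with an $\Fq$-structure and Frobenius endomorphism $F$. We assume that $G$ is not a torus. This paper concerns the cohomology of the structure sheaf on the compactified Deligne--Lusztig varieties of $G$, together with the action of Frobenius on it.

\subsection{General background}

Let $(W,S)$ be the Weyl group of $G$, and let $F^+$ be the free monoid on $S$. A word $w\in F^+$ determines a smooth variety $X(w)$ of dimension $\ell(w)$ and a smooth compactification $\Xo(w)$, whose boundary $\partial$ is a normal crossing divisor \cite[\S9]{DL}. We write $I$ for the smallest $F$-stable subset of $S$ containing the letters of $w$. It determines a parabolic subgroup $P_I$, a Levi subgroup $L_I$, and a subgroup $W_I\subseteq W$ with longest element $w_I$.

For the standard Coxeter element of $\GL_n$, Gro{\ss}e-Kl\"onne \cite{GK} proved that $H^k(\Xo(w),\Osh)=0$ for $k>0$. In other types such groups can be nonzero. The Hermitian curve is an example, and Pries and Weir \cite{PW} computed the iterates of the Cartier operator on it. Hansen \cite{Han} found the canonical divisor of $\Xo(w)$, and G\"ortz and Schr\"oer \cite{GS} used his formula to identify several of these varieties, among them a K3 surface in type $C_2$.

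\subsection{The vanishing statement for $\GL_n$}

The closest earlier work is that of Wang, who adapted an induction of Orlik \cite{Orl} to coherent cohomology. Her main theorem \cite[Theorem 1.1]{Wan1} states that for $G=\GL_n$ and every $w\in F^+$,
\begin{equation}\label{V}
H^0(\Xo(w),\Osh)=\ind_{P_I^F}^{G^F}\mathbf 1,\qquad H^k(\Xo(w),\Osh)=0\quad(k>0).
\end{equation}
The second assertion needs to be corrected before it can be extended. For $\GL_4$, the variety $\Xo(s_2s_1s_3)$ has the same $\Osh$-cohomology as a complete intersection of type $(2,q+1)$ in $\mathbb P^5$, so its $H^3$ is nonzero for $q\geq3$; see Example \ref{grass}. For $q=3$ this complete intersection is Ekedahl's model of Hirokado's Calabi--Yau threefold \cite{Eke}. We locate the gap in Remark \ref{gap}. It also affects the sequel \cite{Wan2}.

\subsection{Statement of results}

Let $\star$ be the Demazure product on $W$. It is associative, and $u\star s$ is the longer of $u$ and $us$ for $s\in S$. Let $\hat w\in W$ be the Demazure product of the letters of $w$. Define
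\[
e(w)=\min\{m\geq0\mid \hat w\star F(\hat w)\star\cdots\star F^m(\hat w)=w_I\}.
\]
We use the same notation for elements of $W$, by choosing reduced words.

For $u\in W$, let $\Des_L(u)$ and $\Des_R(u)$ be the sets of $s\in S$ with $su<u$ and $us<u$ respectively. Put $J(u)=F^{-1}(\Des_R(u))$, and call $u$ \emph{saturated} if $J(u)\subseteq\Des_L(u)$. Starting from $\hat w$ and iterating $u\mapsto w_{J(u)}\star u$, we reach a saturated element $\tilde w\in W_I$. Set
\[
d(w)=\ell(\tilde w)-\ell(w_{J(\tilde w)}).
\]
Let $h$ be the largest Coxeter number of an irreducible factor of $W$, and let $\delta$ be the order of $F$ on $W$. Finally, $\varphi$ denotes the semilinear map on cohomology induced by $f\mapsto f^q$.

\begin{theorem}\label{main}
Let $G$ be any connected reductive group over $\Fq$ as above, and let $w\in F^+$.
\begin{enumerate}
\item[(i)] We have $H^0(\Xo(w),\Osh)=\ind_{P_I^F}^{G^F}\mathbf 1$, and
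\[
\varphi^{e(\tilde w)}=0\quad\text{on }H^k(\Xo(w),\Osh)\text{ for all }k>0.
\]
\item[(ii)] We have $e(\tilde w)\leq e(w)<\delta(h-1)$. If $G=\GL_n$ with $n\geq3$, then $e(\tilde w)\leq n-3$.
\item[(iii)] The group $H^k(\Xo(w),\Osh)$ is zero for $k>d(w)$. If $q\geq h-1$, it is nonzero for $k=d(w)$.
\end{enumerate}
\end{theorem}

The description of $H^0$ is the known connectedness criterion, cf.\ \cite{BR}; it comes out of our proof at no extra cost. The theorem and its proof decide when \eqref{V} is true as it stands.

\begin{corollary}\label{when}
\leavevmode
\begin{enumerate}
\item[(i)] If $q\geq h-1$, then \eqref{V} holds if and only if $\tilde w=w_I$. For $\GL_n$ with $n\geq4$ even, this criterion fails for every $q<h-1$.
\item[(ii)] Let $q$ be arbitrary and $W$ irreducible. Then \eqref{V} holds for all $w$ if and only if $(W,F)$ is of untwisted type $A_1$ or $A_2$. For $\GL_n$ with $n\geq4$, we have $H^3(\Xo(s_1s_3s_2),\Osh)\neq0$.
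\end{enumerate}
\end{corollary}

The proof of Theorem \ref{main}(i) uses no induction on $w$. We write the cohomology as a trace of a Fourier--Mukai kernel on the flag variety, and prove a general statement, Proposition \ref{key}: if a convolution of $m+1$ kernels is zero, then the $m$-fold Frobenius on the corresponding traces is zero. The same statement applies to cohomology with compact support. Let $\St_{L_I}$ be the Steinberg representation of $L_I^F$ over $\Fpbar$.

\begin{theorem}\label{log}
\leavevmode
\begin{enumerate}
\item[(i)] For all $G$, $w$ and $m\geq e(w)$,
\[
\varphi^m\Bigl(H^k\bigl(\Xo(w),\Osh(-\partial)\bigr)\Bigr)\cong
\begin{cases}
\ind_{P_I^F}^{G^F}\St_{L_I},&k=\ell(w),\\
0,&k\neq\ell(w).
\end{cases}
\]
\item[(ii)] For every $q$ and every $m\geq1$, there is a Coxeter element $w$ of $\GL_{2m+2}$ with $e(w)=m$ for which the image of $\varphi^{m-1}$ in degree $\ell(w)$ is strictly larger than the Steinberg representation.
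\end{enumerate}
\end{theorem}

The Artin--Schreier argument in \cite{Wan1} only needs Frobenius to be nilpotent on the higher cohomology. Theorem \ref{main}(i) therefore supplies the input for the \'etale results of that paper.

Two questions are not settled here. For $q<h-1$ we have a sufficient condition for nonvanishing (Proposition \ref{top}), but no complete criterion. Also, we prove sharpness of the exponent in all values only for $\Osh(-\partial)$. For $\Osh$ itself, the exponent $e(\tilde w)$ is exact when $e(\tilde w)\leq1$ and $q\geq h-1$, but we do not know the best uniform exponent for $\GL_n$ with $n\geq5$.

\subsection{Structure of the paper}

Section \ref{DLsec} collects facts about Deligne--Lusztig varieties. Section \ref{P1sec} reduces to saturated elements and treats the examples. Section \ref{kersec} contains the statement on kernels. We prove Theorem \ref{main} and Corollary \ref{when} in Section \ref{mainsec}, and Theorem \ref{log} in Section \ref{logsec}.

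\section{Deligne--Lusztig varieties}\label{DLsec}

\subsection{Notations}

Fix an $F$-stable maximal torus inside an $F$-stable Borel subgroup $B$, and put $X=G/B$. As in \cite{Jan}, the roots of $B$ are negative, so that the line bundle $\Lb(\lambda)$ on $X$ is globally generated for dominant $\lambda$. Weights are those of the simply connected cover of the derived group, which has the same flag variety. We write $\alpha_s$ and $\varpi_s$ for the simple roots and fundamental weights, and $\rho=\sum_s\varpi_s$. Then $F^*\varpi_{F(s)}=q\varpi_s$.

For $u\in W$, let $O(u)\subseteq X\times X$ be the corresponding $G$-orbit, and let $\Osh_u$ be the structure sheaf of its closure. For a word $w=s_1\cdots s_r$, with arbitrary letters $s_j\in S$, put
\[
\Oo(w)=\bigl\{(B_0,\dots,B_r)\in X^{r+1}\bigm|(B_{j-1},B_j)\in\overline{O(s_j)}\text{ for all }j\bigr\}.
\]
Let $f:\Oo(w)\to X\times X$ be the projection to $(B_0,B_r)$. Let $D_j$ be the divisor $B_{j-1}=B_j$, and let $\partial=\sum_jD_j$. Pulling back $\Oo(w)$ and $\overline{O(u)}$ along
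\[
\gamma=(1,F):X\longrightarrow X\times X
\]
gives $\Xo(w)$ and $\overline{X(u)}\subseteq X$. We keep the names $D_j$ and $\partial$ on $\Xo(w)$. The intersection of all the $D_j$ in $\Xo(w)$ is the finite set $X^F=G^F/B^F$. The variety $\overline{X(w_I)}$ is the preimage of $(G/P_I)^F$, so it is a disjoint union of flag varieties of $L_I$ indexed by $G^F/P_I^F$.

\subsection{Direct images}\label{basechange}

Since $dF=0$, the map $G\times X\to X\times X$, $(g,x)\mapsto(gx,gF(x))$, is smooth. Hence on $G$-equivariant objects, pullback along $\gamma$ has the properties of a smooth base change. It is exact, it commutes with derived direct images under equivariant proper maps, and it preserves reducedness, smoothness and normal crossings.

\begin{lemma}\label{rational}
For every $w\in F^+$ we have $Rf_*\Osh_{\Oo(w)}=\Osh_{\hat w}$. The derived direct image of $\Osh_{\Xo(w)}$ on $X$ is $\Osh_{\overline{X(\hat w)}}$.
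\end{lemma}

\begin{proof}
For reduced $w$, the first assertion is the rationality of the Bott--Samelson resolution of a Schubert variety \cite[\S\S3.3--3.4]{BK}, \cite[II.14.15]{Jan}. The general case follows by induction on the length: if $us<u$, then $\overline{O(u)}\times_X\overline{O(s)}$ is a $\mathbb P^1$-bundle over its image $\overline{O(u)}$. The second assertion follows by pulling back along $\gamma$.
\end{proof}

\subsection{Line bundles}

Let $\Lb_j(\lambda)$ be the pullback of $\Lb(\lambda)$ by the projection to $B_j$. On $\Xo(w)$ we write $\Lb(\lambda)$ for $\Lb_0(\lambda)$. The next lemma is a form of Hansen's formula \cite{Han}.

\begin{lemma}\label{can}
Let $w=s_1\cdots s_r\in F^+$. Then
\[
\omega_{\Oo(w)}(\partial)\cong\Lb_0(-\rho)\otimes\Lb_r(-\rho),\qquad
\omega_{\Xo(w)}(\partial)\cong\Lb((q-1)\rho).
\]
For a weight $\mu$, put $b_j=\langle s_{j+1}\cdots s_r\mu,\alpha_{s_j}^\vee\rangle$. Then on $\Xo(w)$,
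\[
\Osh\Bigl(\sum_jb_jD_j\Bigr)\cong\Lb(F^*\mu-s_1\cdots s_r\mu).
\]
\end{lemma}

\begin{proof}
The first projection $\overline{O(s)}\to X$ is a $\mathbb P^1$-bundle, and the diagonal $\Delta$ is a section with normal bundle $\Lb(\alpha_s)$. A line bundle on $\overline{O(s)}$ is determined by its degree on the fibres and its restriction to $\Delta$. Therefore
\[
\Osh(\langle\mu,\alpha_s^\vee\rangle\Delta)\cong\Lb_0(-s\mu)\otimes\Lb_1(\mu),\qquad
\omega_{\overline{O(s)}/X}(\Delta)\cong\Lb_0(\rho)\otimes\Lb_1(-\rho).
\]
Multiply these identities along the word, and use $\omega_X=\Lb(-2\rho)$. It remains to note that $\Lb_r(\mu)=\Lb(F^*\mu)$ on $\Xo(w)$, and that the normal bundle of $\Xo(w)$ in $\Oo(w)$ is the pullback of $F^*T_X$, with determinant $\Lb(2q\rho)$.
\end{proof}

\section{Reduction via $\mathbb P^1$-bundles}\label{P1sec}

\subsection{Passing to the saturation}

Let $u=\tilde w$ and $J=J(u)$. Since $J\subseteq\Des_L(u)$ and $F(J)=\Des_R(u)$, the variety $\overline{O(u)}$ is the preimage of a closed subvariety of $G/P_J\times G/P_{F(J)}$. Thus $\overline{X(u)}$ is the preimage of a closed subscheme
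\[
Z(w)\subseteq G/P_J,
\]
which is reduced and of pure dimension $d(w)$.

\begin{proposition}\label{reduce}
There are $G^F$-equivariant isomorphisms, commuting with $\varphi$,
\[
H^k(\Xo(w),\Osh)\cong H^k(\overline{X(\tilde w)},\Osh)\cong H^k(Z(w),\Osh).
\]
\end{proposition}

\begin{proof}
We use the bundle of \cite[Lemma 4.1]{Wan1}, which goes back to \cite[\S1.6]{DL}. Let $v$ be a word of length $r$ ending in $F(s)$, and consider
\[
\Xo(sv)\longrightarrow\Xo(v),\qquad(B_0,\dots,B_r,FB_0)\longmapsto(B_1,\dots,B_r,FB_1).
\]
The last condition defining $\Xo(sv)$ says that $B_r$ and $FB_0$ have the same image in $G/P_{F(s)}$. The image of $FB_0$ is also that of $FB_1$. So $\Xo(sv)=\overline{O(s)}\times_X\Xo(v)$, and the map is a $\mathbb P^1$-bundle.

By Lemma \ref{rational}, it follows that $\overline{X(x)}$ and $\overline{X(s\star x)}$ have the same cohomology for $x\in W$ and $s\in J(x)$. Since $J(s\star x)\supseteq J(x)$, we can pass from $\hat w$ to $\tilde w$ by such steps. Finally, $\overline{X(\tilde w)}\to Z(w)$ is a bundle with fibre $P_J/B$. All these isomorphisms are pullbacks along equivariant morphisms, or inverses of such, so they commute with $\varphi$.
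\end{proof}

\subsection{Examples for $\GL_n$}

Here $s_i$ denotes the transposition $(i,i+1)$.

\begin{example}
Let $c=s_1\cdots s_{n-1}$. For $j\geq2$ and $J=\{s_j,\dots,s_{n-1}\}$, the right descents of $w_J\star c$ include $s_{j-1},\dots,s_{n-1}$, because $s_ic=cs_{i-1}$ for $i\geq 2$. Hence $\tilde c=w_S$ and $Z(c)$ is a point. This recovers the vanishing in \cite{GK}.
\end{example}

\begin{example}\label{grass}
Let $n=2a\geq4$ and $u=w_Ss_a$. Both descent sets of $u$ equal $S\setminus\{s_a\}$, so $u$ is saturated, and
\[
Z(u)=\{V\in\Gr(a,2a)\mid V\cap FV\neq0\}.
\]
This is a hypersurface of degree $q+1$ for the Pl\"ucker embedding. The Grassmannian has canonical bundle $\Osh(-n)$, and it satisfies Kodaira vanishing because it is Frobenius split \cite{BK}. So $H^k(Z(u),\Osh)=0$ for $k\neq0,a^2-1$, and
\[
H^{a^2-1}(Z(u),\Osh)\cong H^0\bigl(\Gr(a,2a),\Osh(q+1-n)\bigr)^\vee.
\]
This space is nonzero exactly when $q\geq n-1$. For $n=4$, the element $u=s_1s_3s_2s_1s_3$ is the saturation of $s_2s_1s_3$.
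\end{example}

\begin{remark}\label{gap}
In \cite[Lemma 4.2]{Wan1}, the map $\Xo(svs)\to\Xo(sv)$ given by
\[
(B_0,\dots,B_{r+1},FB_0)\longmapsto(B_{r+1},FB_1,\dots,FB_{r+1})
\]
is also asserted to be a $\mathbb P^1$-bundle. But $B_{r+1}$ lies on a line determined by $FB_1$, so the differential of this map has rank at most one. For nonempty $v$ its fibres are therefore nonreduced. This is why the cohomology of $\Osh$ need not be invariant under cyclic shifts. Example \ref{grass} with $n=6$ and $q\geq5$ also contradicts the reduction to minimal length elements stated in \cite{Wan2}: it has $H^8\neq0$, whereas those elements have length at most $5$.
\end{remark}

\section{Convolution and Frobenius}\label{kersec}

In this section $Y$ is any smooth projective variety, $F:Y\to Y$ is a finite flat morphism, and $\gamma=(1,F)$. All functors are derived. The formalism of kernels, adjoints and traces is standard, cf.\ \cite{CW}; we recall what we need.

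\subsection{Kernels}

A \emph{kernel} is an object of $D^b(\mathrm{Coh}(Y\times Y))$. The convolution
\[
K\circ L=p_{13*}(p_{12}^*K\otimes p_{23}^*L)
\]
is associative, with unit $\Osh_\Delta$. Write $K^t$ for the pullback of $K$ under the exchange of factors, and put
\[
\tau(K)=H^*(Y,\Delta^*K),\qquad\Hh(K)=H^*(Y,\gamma^*K).
\]
Base change gives isomorphisms
\begin{equation}\label{cyc}
\tau(P\circ M)\cong H^*(Y\times Y,P\otimes M^t)\cong\tau(M\circ P).
\end{equation}
They are natural in $P$, and for $P=\Osh_\Delta$ their composite is the identity of $\tau(M)$.

Put $M^\dagger=(M^\vee)^t\otimes p_1^*\omega_Y[\dim Y]$. Adjunction for $p_{13}$ and duality for $p_{12}$ give
\begin{equation}\label{adj}
\Hom(A,N\circ M)=\Hom(p_{13}^*A\otimes p_{23}^*M^\vee,p_{12}^*N)=\Hom(A\circ M^\dagger,N),
\end{equation}
naturally in $A$ and $N$. Thus $-\circ M^\dagger$ is left adjoint to $-\circ M$.

\subsection{The annihilation criterion}

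We have $\gamma F=(F\times F)\gamma$. So a morphism $\phi:(F\times F)^*K'\to K$ induces a map
\[
\Hh(\phi):H^*(Y,\gamma^*K')\xrightarrow{F^*}H^*(Y,\gamma^*(F\times F)^*K')\longrightarrow H^*(Y,\gamma^*K).
\]

\begin{proposition}\label{key}
Let $K_0,\dots,K_m$ be kernels, with morphisms $\phi_i:(F\times F)^*K_i\to K_{i-1}$ for $1\leq i\leq m$. If $K_0\circ\cdots\circ K_m=0$, then
\[
\Hh(\phi_1)\cdots\Hh(\phi_m):\Hh(K_m)\longrightarrow\Hh(K_0)
\]
is zero.
\end{proposition}

\begin{proof}
We make the following claim. Given $\phi:(F\times F)^*K'\to K$ and any morphism $L\to K'$, there are a kernel $N$ and a morphism $K\circ L\circ N\to K$ such that
\begin{equation}\label{claim}
\Hh(\phi)\bigl(\im(\Hh(L)\to\Hh(K'))\bigr)\subseteq\im\bigl(\Hh(K\circ L\circ N)\to\Hh(K)\bigr).
\end{equation}
Apply this $m$ times, starting with the identity of $K_m$. It shows that the image of the composite lies in the image of $\Hh(K_0\circ\cdots\circ K_m\circ N')$ for some kernel $N'$. That group is zero, so it suffices to prove the claim.

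Let $\Psi=(F,1)_*\Osh_Y$. For every kernel $A$ we have
\[
A\circ\Psi=(1\times F)^*A,\qquad\Psi\circ A=(F\times1)_*A.
\]
The first formula gives $\tau(A\circ\Psi)=\Hh(A)$. The preimage of the diagonal under the flat map $F\times1$ is the graph of $F$. So base change gives $\Delta^*(F\times1)_*A\cong F_*\gamma^*A$, and hence an isomorphism
\[
\beta_A:\tau(\Psi\circ A)\longrightarrow\Hh(A),
\]
natural in $A$.

Put $M=\Psi\circ K$. By adjunction for $F\times1$, the morphism $\phi$ corresponds to a morphism $\eta:K'\circ\Psi\to M$. Under base change to the diagonal, the unit of the adjunction for $F\times1$ becomes the unit of the adjunction for $F$. Therefore
\[
\Hh(\phi)=\beta_K\,\tau(\eta).
\]

Now consider the composite
\[
g:L\circ\Psi\longrightarrow K'\circ\Psi\xrightarrow{\ \eta\ }M=\Osh_\Delta\circ M.
\]
Put $N=\Psi\circ M^\dagger$ and $P=L\circ N$. By \eqref{adj}, $g$ corresponds to a morphism $\epsilon:P\to\Osh_\Delta$, and $g$ factors through $\epsilon\circ M:P\circ M\to M$. So the image of $\tau(g)$ lies in the image of $\tau(P\circ M)\to\tau(M)$. By \eqref{cyc}, this is also the image of
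\[
\tau(M\circ\epsilon):\tau(\Psi\circ K\circ P)\longrightarrow\tau(\Psi\circ K).
\]
By naturality of $\beta$, the map $\beta_K$ carries this image onto the image of $\Hh(K\circ P)\to\Hh(K)$ induced by $K\circ\epsilon$. This proves \eqref{claim}.
\end{proof}

\section{The main theorem}\label{mainsec}

\subsection{Annihilation by Frobenius}

\begin{proof}[Proof of Theorem \ref{main}(i)]
We apply Section \ref{kersec} to $Y=X$. By Lemma \ref{rational}, $\Osh_x\circ\Osh_y=\Osh_{x\star y}$ for $x,y\in W$. For $x\in W_I$, put
\[
\mathcal K_x=\ker(\Osh_{w_I}\to\Osh_x).
\]
Let $y\in W_I$. Convolving $\Osh_{w_I}\to\Osh_x$ with $\Osh_y$ gives a map $\Osh_{w_I}\to\Osh_{x\star y}$ which sends $1$ to $1$. So $\mathcal K_x\circ\Osh_y\cong\mathcal K_{x\star y}$. In particular $\mathcal K_x\circ\Osh_{w_I}=0$, and the sequence defining $\mathcal K_y$ gives
\[
\mathcal K_x\circ\mathcal K_y\cong\mathcal K_{x\star y}[-1].
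\]

Let $u=\tilde w$, $m=e(u)$ and $K_i=\mathcal K_{F^i(u)}$. Then $K_0\circ\cdots\circ K_m\cong\mathcal K_{w_I}[-m]=0$. Since $F\times F$ maps $\overline{O(x)}$ to $\overline{O(F(x))}$, pullback of functions defines morphisms $\phi_i:(F\times F)^*K_i\to K_{i-1}$. By \S\ref{basechange}, $\gamma^*\mathcal K_x$ is the ideal sheaf $\mathcal I_x$ of $\overline{X(x)}$ in $\overline{X(w_I)}$. Proposition \ref{key} now says that
\[
(F^m)^*:H^*(X,\mathcal I_{F^m(u)})\longrightarrow H^*(X,\mathcal I_u)
\]
is zero. The absolute $q^m$-Frobenius of $X$ differs from $F^m$ by the automorphism of the scheme $X$ induced by the $q^m$-Frobenius of $\Fpbar$. This automorphism identifies $\mathcal I_u$ with $\mathcal I_{F^m(u)}$. Hence $\varphi^m=0$ on $H^*(X,\mathcal I_u)$.

The cohomology of $\Osh$ on $\overline{X(w_I)}$ is $\ind_{P_I^F}^{G^F}\mathbf1$, placed in degree zero. So for $k>0$ we have
\[
H^k(\overline{X(u)},\Osh)\cong H^{k+1}(X,\mathcal I_u),
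\]
and this group is killed by $\varphi^m$. The groups $H^0(X,\mathcal I_u)$ and $H^1(X,\mathcal I_u)$ are the kernel and cokernel of $H^0(\overline{X(w_I)},\Osh)\to H^0(\overline{X(u)},\Osh)$. Both schemes are reduced and proper, so $\varphi$ is bijective on these two spaces, and hence on the kernel and cokernel. The latter therefore vanish. We conclude by Proposition \ref{reduce}.
\end{proof}

\subsection{The size of the exponent}

We use the following fact \cite[Proposition 1.3]{YZ}: for a Coxeter element $c$ of an irreducible Weyl group with longest element $w_0$, and a fundamental weight $\varpi$, there is a $j\geq1$ with $c^j\varpi=w_0\varpi$. The least such $j$ is smaller than the order of $c$. If $a\geq j$ for every $\varpi$, then the Demazure power $c^{\star a}$ equals $w_0$. Indeed $c^{\star a}\geq c^j$ in the Bruhat order, so $c^{\star a}\varpi=w_0\varpi$ for every $\varpi$.

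\begin{proof}[Proof of Theorem \ref{main}(ii)]
The Demazure product is monotone and $\tilde w\geq\hat w$, so $e(\tilde w)\leq e(w)$. The element $\hat w\star\cdots\star F^{\delta-1}(\hat w)$ has support $I$, so it lies above a Coxeter element $c$ of $W_I$. The Coxeter numbers of the factors of $W_I$ are at most $h$. Thus $c^{\star(h-1)}=w_I$, and $e(w)+1\leq\delta(h-1)$.

Now let $G=\GL_n$ and $u=\tilde w$. By treating the factors of $W_I$ separately, we may assume $I=S$. For $n\leq3$ the only saturated element of full support is $w_S$, for which $e=0$. Let $n\geq4$, and call $s_1\cdots s_{n-1}$ and its inverse the linear Coxeter elements. Each has a unique reduced word, and neither is saturated.

We claim that $u$ lies above a nonlinear Coxeter element. This is clear if $u$ is a Coxeter element. Otherwise a reduced word for $u$ contains a subword $sts$ with $st\neq ts$. Keep this occurrence of $t$, and one occurrence of each generator other than $s,t$. The two choices of $s$ give two different Coxeter elements below $u$. Their other $n-2\geq2$ letters occur in the same order, so they are not both linear.

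Let $c\leq u$ be nonlinear. Suppose $c^{n-1}\varpi_{s_i}=w_S\varpi_{s_i}$. The unique shortest element carrying $\varpi_{s_i}$ to $w_S\varpi_{s_i}$ has length $i(n-i)$, while $c^{n-1}=c^{-1}$ has length $n-1$. So $i\in\{1,n-1\}$ and $c^{-1}$ is that shortest element, which is linear. This is a contradiction. Hence all the exponents $j$ above are at most $n-2$, so $c^{\star(n-2)}=w_S$ and $e(u)\leq n-3$.
\end{proof}

\subsection{The top degree}

\begin{proposition}\label{top}
Let $u=\tilde w$, $J=J(u)$ and $\mu=\sum_{s\in\Des_R(u)}\varpi_s$. Suppose that
\begin{equation}\label{cond}
\langle w_Ju\mu,\alpha_s^\vee\rangle\geq1-q\qquad\text{for all }s\in S\setminus J.
\end{equation}
Then $H^{d(w)}(\Xo(w),\Osh)\neq0$.
\end{proposition}

\begin{proof}
By Proposition \ref{reduce} we may assume that $w=s_1\cdots s_r$ is a reduced word for $u$. Put $Z=Z(w)$ and $l=\ell(w_J)$. Let $g:\Xo(w)\to Z$ and $\pi:X\to G/P_J$ be the projections. We have $Rg_*\Osh=\Osh_Z$. By Grothendieck duality, $R^lg_*\omega_{\Xo(w)}$ is the dualizing sheaf $\omega_Z$. We must show that $H^0(Z,\omega_Z)\neq0$.

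A positive root $\beta$ with $u\beta<0$ must involve a simple root indexed by $\Des_R(u)$. Therefore
\begin{equation}\label{inv}
\langle\mu,\beta^\vee\rangle\geq1\qquad\text{if }\beta>0\text{ and }u\beta<0.
\end{equation}
This applies to $\beta=s_r\cdots s_{j+1}\alpha_{s_j}$, so the integers $b_j$ of Lemma \ref{can} are at least $1$. That lemma gives an injection
\begin{equation}\label{inj}
\Lb(\lambda)\hookrightarrow\Lb(\lambda)\Bigl(\sum_j(b_j-1)D_j\Bigr)\cong\omega_{\Xo(w)},\qquad
\lambda=q\sum_{s\notin J}\varpi_s+u\mu-\rho.
\end{equation}

We check that the weight
\[
\nu=w_J(\lambda+\rho)-\rho=q\sum_{s\notin J}\varpi_s+w_Ju\mu-\rho
\]
is dominant. For $s\notin J$, the inequality $\langle\nu,\alpha_s^\vee\rangle\geq0$ is \eqref{cond}. For $s\in J$, the root $\beta=u^{-1}w_J\alpha_s$ is positive because $J\subseteq\Des_L(u)$, and $u\beta<0$. So $\langle\nu,\alpha_s^\vee\rangle=\langle\mu,\beta^\vee\rangle-1\geq0$ by \eqref{inv}.

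By Serre duality on $P_J/B$, the sheaf $R^l\pi_*\Lb(\lambda)$ is the homogeneous bundle attached to the Weyl module of $L_J$ with highest weight $\nu$. As a $P_J$-module, this is a quotient of the Weyl module of $G$ with highest weight $\nu$ \cite[II.4.2, II.5.21]{Jan}. So the bundle is globally generated. By Lemma \ref{rational}, its restriction to $Z$ is $R^lg_*\Lb(\lambda)$.

The cokernel of \eqref{inj} is supported on a divisor, whose fibres over the generic points of $Z$ have dimension less than $l$. Hence $R^lg_*\Lb(\lambda)\to\omega_Z$ is generically surjective, and in particular nonzero. Its source is globally generated, so $\omega_Z$ has a nonzero section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
The vanishing follows from Proposition \ref{reduce}, since $\dim Z(w)=d(w)$. We verify \eqref{cond} for $q\geq h-1$.

A connected component $\Sigma$ of the Dynkin diagram lies in $\Des_R(u)$ if and only if it lies in $\Des_L(u)$, since both conditions say that the $\Sigma$-component of $u$ is $w_\Sigma$. In that case $F^{-1}(\Sigma)\subseteq J\subseteq\Des_L(u)$. Going around the $F$-orbit of $\Sigma$, we find $\Sigma\subseteq J$.

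So if $s\notin J$, its component $\Sigma$ is not contained in $\Des_R(u)$. The highest coroot of $\Sigma$ has height at most $h-1$, and all its coefficients are positive. Hence $|\langle\mu,\beta^\vee\rangle|\leq h-2$ for every root $\beta$ of $\Sigma$. Taking $\beta=u^{-1}w_J\alpha_s$ gives \eqref{cond}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{when}]
(i) If $d(w)=0$, then $\tilde w=w_J$ and $F(J)=\Des_R(w_J)=J$, so $J=I$. Conversely, $\tilde w=w_I$ gives $d(w)=0$. The criterion now follows from Theorem \ref{main}. For $\GL_n$ we have $h=n$, and Example \ref{grass} shows that the criterion fails when $n\geq4$ is even and $q<n-1$.

(ii) In untwisted types $A_1$ and $A_2$, every saturated element has the form $w_I$. Every other connected diagram contains an $F$-stable subdiagram of type
\[
A_3,\quad{}^2A_3,\quad{}^3D_4,\quad B_2,\quad G_2\quad\text{or}\quad{}^2A_2.
\]
In the first five cases, the subdiagram consists of an $F$-fixed node $s$ and a set $\Theta$ of pairwise commuting neighbours with $\langle\alpha_s,\alpha_t^\vee\rangle=-1$ for $t\in\Theta$. Take $u=s\bigl(\prod_{t\in\Theta}t\bigr)s$. Both descent sets of $u$ equal $\{s\}$, so $u$ is saturated, $J=\{s\}$, and
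\[
w_Ju\mu=\varpi_s-\alpha_s-\sum_{t\in\Theta}\alpha_t.
\]
In type ${}^2A_2$, take $u=st$ with $t=F(s)$. Then $u$ is saturated, $J=\{s\}$, and $w_Ju\mu=\varpi_t-\alpha_t$.

In each case the pairings in \eqref{cond} are at least $-1$, so \eqref{cond} holds for every $q$. Since $d(u)=\ell(u)-1>0$, statement \eqref{V} fails. For $\GL_n$ we may take $u=s_2s_1s_3s_2$, which is the saturation of $s_1s_3s_2$ and has $d(u)=3$.
\end{proof}

\section{Coherent cohomology with compact support}\label{logsec}

\subsection{The image of Frobenius}

For a word $x$, put $E_x=Rf_*\Osh_{\Oo(x)}(-\partial)$. Then $E_{xy}=E_x\circ E_y$. By Lemma \ref{can}, Lemma \ref{rational} and Grothendieck duality, $E_x$ depends up to shift only on $\hat x$. Moreover $E_s\circ\Osh_s=0$, because $\Osh_s\circ\Osh_s\to\Osh_\Delta\circ\Osh_s$ is an isomorphism. It follows that
\begin{equation}\label{kill}
E_x\circ\Osh_s=0\qquad\text{if }\hat x=w_I\text{ and }s\in I.
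\end{equation}

\begin{proof}[Proof of Theorem \ref{log}(i)]
Put $r=\ell(w)$. Let $v$ be a reduced word for $w_I$, of length $l$. On $\Oo(v)$, the Koszul complex
\[
C=\bigotimes_{j=1}^l[\Osh(-D_j)\to\Osh]
\]
lies in degrees $-l,\dots,0$ and resolves the structure sheaf of $\bigcap_jD_j\cong X$. Let $C'$ be the subcomplex formed by the terms of degree greater than $-l$, and put $N_v=Rf_*C'$. There is a triangle
\[
N_v\longrightarrow\Osh_\Delta\longrightarrow E_v[l].
\]
The kernel $N_v$ is an iterated extension of shifts of convolutions of kernels $E_s$ and $\Osh_s$ with $s\in I$, and each of these convolutions has at least one factor $\Osh_s$. By \eqref{kill}, $E_x\circ N_v=0$ whenever $\hat x=w_I$. The triangle then gives
\[
N_v\circ E_y\circ N_{v'}\cong E_y\circ N_{v'}
\]
for every word $y$ in $I$ and every reduced word $v'$ for $w_I$. Put $K_i=E_{F^i(w)}\circ N_{F^i(v)}$. Since $m\geq e(w)$, we obtain
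\[
K_0\circ\cdots\circ K_m\cong E_{wF(w)\cdots F^m(w)}\circ N_{F^m(v)}=0.
\]

The kernel $K_0$ is the direct image from $\Oo(wv)$ of the pullback of $C'$, twisted by $\Osh(-D_1-\dots-D_r)$. So $\Hh(K_0)$ is the hypercohomology of this complex on $\Xo(wv)$, and similarly for each $K_i$. The terms of these complexes are sums of ideal sheaves of boundary divisors. Pullback of functions by $F$ therefore defines morphisms $\phi_i$. As in the proof of Theorem \ref{main}(i), Proposition \ref{key} shows that $\varphi^m=0$ on $\Hh(K_0)$. The inclusion $C'\subseteq C$ gives a $\varphi$-equivariant exact sequence
\[
\Hh^k(K_0)\longrightarrow H^k(\Xo(w),\Osh(-\partial))\xrightarrow{\ b\ }H^{k+l}(\Xo(wv),\Osh(-\partial)).
\]
Thus $\varphi^m$ kills $\ker b$.

By Lemmas \ref{can} and \ref{rational}, the last term is dual to
\[
H^{r-k}\bigl(\overline{X(w_I)},\Lb((q-1)\rho)\bigr).
\]
For $k\neq r$ this is zero by Kempf vanishing \cite[II.4.5]{Jan}, which proves the theorem in those degrees. For $k=r$ it is a sum of Steinberg modules, one for each component of $\overline{X(w_I)}$. The Steinberg module is simple for $L_I^F$ \cite{Ste}, and the line bundle is globally generated. So restriction of these sections to $X^F$ is injective.

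The Koszul complex of all the boundary divisors of $\Xo(w)$ gives a $\varphi$-equivariant map
\[
a:H^0(X^F,\Osh)\longrightarrow H^r(\Xo(w),\Osh(-\partial)).
\]
Under Serre duality, $a$ and $b$ are the transposes of restriction maps for sections of $\omega(\partial)$. Hence $ba$ is surjective. Now $\varphi$ is bijective on $\im a$ and nilpotent on $\ker b$. Therefore
\[
H^r(\Xo(w),\Osh(-\partial))=\im a\oplus\ker b,\qquad\im\varphi^m=\im a.
\]
Finally, $\im a$ is the quotient of $H^0(X^F,\Osh)=\ind_{P_I^F}^{G^F}\ind_{B^F}^{P_I^F}\mathbf1$ obtained by taking the unique Steinberg quotient on each component. So it is $\ind_{P_I^F}^{G^F}\St_{L_I}$.
\end{proof}

\subsection{Sharpness of the exponent}

\begin{proof}[Proof of Theorem \ref{log}(ii)]
Number the simple reflections of $\GL_{2m+2}$ consecutively as $s_{-m},\dots,s_m$, and take
\[
w=(s_{-m}\cdots s_{-1})(s_m\cdots s_1)s_0.
\]
This is a $(2m+2)$-cycle commuting with $w_S$. So $w_S$ is a power of $w$, necessarily $w^{m+1}$, and $e(w)\leq m$.

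Let $\mathcal C$ be the $q$-Cartier operator on $H^0(\Xo(w),\omega(\partial))$, which is the transpose of $\varphi$ under Serre duality. We construct a section $\xi$ which vanishes on $X^F$ and satisfies $\mathcal C^{m-1}\xi\neq0$. Such a section annihilates $\im a$ but not $\im\varphi^{m-1}$. This proves the assertion about $\varphi^{m-1}$, and part (i) then forces $e(w)=m$.

\emph{The line bundle.} Write $\varpi_i$ and $D_i$ for the fundamental weight and the boundary divisor belonging to $s_i$. If $m=1$, read $\varpi_{\pm2}=0$ and take the sections $P_j,P_j'$ below to be $1$. Apply Lemma \ref{can} to $\mu=\varpi_0-\varpi_{-2}-\varpi_2$. The coefficient of $D_i$ is $1$ for $|i|\leq1$ and $0$ otherwise, and $w\mu=\varpi_0-\varpi_{-1}-\varpi_1$. Hence
\begin{equation}\label{bundle}
\omega(\partial-D_{-1}-D_0-D_1)\cong\Lb(q\varpi_{-2}+q\varpi_2+\lambda),
\end{equation}
where $\lambda=(q-1)(\rho-\varpi_0)-\varpi_{-1}-\varpi_1$ is dominant.

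\emph{Local coordinates.} Take $B$ lower triangular, and let $x_i(t)$ be the upper elementary matrix belonging to $s_i$. Put
\[
y=x_0(t_0)\,x_1(t_1)\cdots x_m(t_m)\,x_{-1}(t_{-1})\cdots x_{-m}(t_{-m}).
\]
Near the point $(B,\dots,B)$, the variety $\Xo(w)$ consists of the pairs $(g,t)$ with $g$ upper unitriangular and $g^{-1}F(g)=y^{-1}$. Here $B_0=gB$. The $t_i$ are local coordinates, $D_i$ is given by $t_i=0$, and over the completed local ring
\[
g=\cdots F^2(y)\,F(y)\,y.
\]

\emph{Pl\"ucker coordinates.} The standard basis of the exterior power with lowest weight $-\varpi_{-2}$ is indexed by the Young diagrams with at most $m-1$ rows and $m+3$ columns. Give the box $(i,j)$, where $i,j\geq0$, the content $j-i-2$. Then $x_c(t)-1$ acts by adding a box of content $c$ when this is possible, with coefficient $t$. Applying $g$ to the empty diagram and taking the coefficient of a diagram $\kappa$ gives a global section of $\Lb(\varpi_{-2})$.

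By the formula for $g$, this coefficient is a sum over labellings of the boxes of $\kappa$ by integers $l\geq0$. A box with content $c$ and label $l$ contributes the factor $t_c^{q^l}$. The labels increase weakly along rows and columns, and strictly at each step where the absolute value of the content increases. Among these labellings there is a smallest one, namely $(i,j)\mapsto\max(i,j-2)$. So the coefficient is a unit times the monomial of that labelling.

Let $P_j$ be the section given by the rectangle with $m-1$ rows and $j$ columns. Up to units,
\[
P_1=\prod_{l=0}^{m-2}t_{-l-2}^{q^l},\qquad
P_2=\prod_{l=0}^{m-2}(t_{-l-2}t_{-l-1})^{q^l},\qquad
P_{m+1}=\prod_{l=0}^{m-2}(t_{-l-2}\cdots t_l)^{q^l}.
\]
By symmetry, $\Lb(\varpi_2)$ has sections $P_j'$ given by the same formulas with $t_i$ and $t_{-i}$ exchanged. Put $T_l=t_{-l}\cdots t_l$. Then, up to a unit,
\[
P_1P_{m+1}^{q-1}\cdot P_1'(P_2')^{q-1}
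=\prod_{l=0}^{m-2}\Bigl(\frac{T_{l+2}^q}{T_{l+1}}\Bigr)^{q^l}
=\frac{T_m^{q^{m-1}}}{T_1}.
\]

\emph{The form.} Multiply this section of $\Lb(q\varpi_{-2}+q\varpi_2)$ by a section of $\Lb(\lambda)$ which does not vanish at $B$. By \eqref{bundle}, we obtain a global section $\xi$ of $\omega(\partial)$ which vanishes along $D_0$, and hence on $X^F$. Locally,
\[
\xi=\varepsilon\,T_m^{q^{m-1}}\bigwedge_i\frac{dt_i}{t_i}
\]
for a unit $\varepsilon$. Therefore
\[
\mathcal C^{m-1}\xi=T_m\,\mathcal C^{m-1}\Bigl(\varepsilon\bigwedge_i\frac{dt_i}{t_i}\Bigr).
\]
This is nonzero, because $\varepsilon$ has a nonzero constant term.
\end{proof}

\end{document}
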